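\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\EE{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\dup{\mathrm{d}}
\newcommand\eup{\mathrm{e}}
\newcommand\TV{\operatorname{TV}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Optimal rates of convergence\\ for Markov processes under subordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov process which tends to equilibrium at rate $r$ is time-changed by an independent subordinator. Deng, Schilling and Song bounded the rate of the resulting process for three families of rates $r$, under additional assumptions on the subordinator. We give an explicit rate for every $r$ and every subordinator. It is optimal up to a logarithmic factor, and also up to a constant and an arbitrarily small dilation of time. For log-convex $r$, in particular for the three families, we find the optimal rate up to absolute constants. For general sub-geometric $r$ we show that the logarithmic factor cannot be removed by any estimate which uses only the size of the Laplace transform. The main tool is a sharp converse of Chernoff's inequality for subordinators.
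\end{abstract}

\section{Introduction and main results}\label{sec1}

The speed at which a Markov process forgets its starting point is a basic quantity in the theory of stochastic stability. For geometric convergence we refer to \cite{MT}. Slower rates can be bounded from above \cite{FR,DFG} and from below \cite{BM} by means of Lyapunov functions. The effect of Bochner's subordination on such rates was studied by Deng, Schilling and Song \cite{DSS}. Our aim is to remove the hypotheses from their theorem and to find the best possible rate.

Let $X$ be a Markov process on a locally compact separable metric space $E$, with transition function $P^t(x,\dup y)$ and invariant probability measure $\pi$. For a measurable $f:E\to[1,\infty)$ put $\|\mu\|_f:=\sup_{|g|\le f}|\mu(g)|$; for $f\equiv1$ this is $\|\mu\|_{\TV}$. A \emph{rate function} is a right-continuous non-increasing function $r:[0,\infty)\to(0,1]$ which tends to $0$. It is \emph{sub-geometric} if $t^{-1}\log r(t)\uparrow0$ as $t\to\infty$. We consider estimates
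\begin{equation}\label{rate1}
 \|P^t(x,\cdot)-\pi\|_f\le C(x)r(t),\quad x\in E,\ t\ge0.
\end{equation}
The rates treated in \cite{DSS} are
\begin{equation}\label{typical}
 r(t)=\eup^{-\theta t^\delta},\qquad r(t)=(1+t)^{-\beta},\qquad r(t)=[1+\log(1+t)]^{-\gamma},
\end{equation}
with $\theta,\beta,\gamma>0$ and $\delta\in(0,1]$.

Let $S$ be a subordinator which is independent of $X$, is not killed, and does not vanish identically. Then $\EE\,\eup^{-uS_t}=\eup^{-t\phi(u)}$ with a Bernstein function
\begin{equation}\label{bern}
 \phi(u)=bu+\int_{(0,\infty)}(1-\eup^{-uy})\,\nu(\dup y),\quad u\ge0,
\end{equation}
where $b\ge0$ and $\int(1\wedge y)\,\nu(\dup y)<\infty$, see \cite{SSV}. The subordinate process $X_{S_t}$ has the transition function $P^t_\phi(x,\cdot)=\int P^s(x,\cdot)\,\Prob(S_t\in\dup s)$. We look for a function $r_\phi$ such that \eqref{rate1} implies
\begin{equation}\label{rate2}
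 \|P^t_\phi(x,\cdot)-\pi\|_f\le C(x)r_\phi(t),\quad x\in E,\ t\ge0,
\end{equation}
possibly with a different $C(x)$. Such an $r_\phi$ is \emph{optimal} if, for some process satisfying \eqref{rate1} and some $x$, the left-hand side of \eqref{rate2} is at least a positive multiple of $r_\phi(t)$ for all large $t$. We will see in Section~\ref{sec3} that $\EE\,r(S_t)$ is always optimal. The problem is to express this moment in terms of $\phi$.

For the three rates \eqref{typical}, \cite[Theorem 1.1]{DSS} gives, for large $t$, the bounds
\[
 \exp\big[-Ct^{\delta/(\alpha(1-\delta)+\delta)}\big],\qquad [\phi^{-1}(1/t)]^\beta,\qquad \log^{-\gamma}(1+t).
\]
The first and the third require $\nu(\dup y)\ge cy^{-1-\alpha}\,\dup y$ for some $\alpha\in(0,1)$. The second requires $\liminf_{u\to\infty}\phi(u)/\log u>0$ and
\begin{equation}\label{scaling}
 \liminf_{u\downarrow0}\frac{\phi(\lambda u)}{\phi(u)}>1\quad\text{for some }\lambda>1.
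\end{equation}
Deng \cite{Deng} obtained a discrete-time analogue, in which the logarithmic case needs no hypothesis. Applications to diffusions are given in \cite{LS}.

We need some notation. For any rate function $r$ set
\begin{equation}\label{rho}
 \sigma_t(z):=\sup_{u>0}\frac{t\phi(u)-z}{u},\qquad
 \rho_\phi(t):=\int_0^\infty r\big(\sigma_t(z)\big)\eup^{-z}\,\dup z.
\end{equation}
For $z>0$ we have $0\le\sigma_t(z)<\infty$ and $\sigma_t(z)\uparrow\infty$ as $t\to\infty$, so $\rho_\phi(t)\downarrow0$. Put
\[
 \Psi(0):=0,\qquad \Psi(p):=\eup p\log(1/p)\ \text{ if }0<p\le\eup^{-1},\qquad \Psi(p):=1\ \text{ if }p>\eup^{-1}.
\]
This function is continuous, non-decreasing and concave.

If $r$ is sub-geometric and log-convex, then $R:=-\log r$ is concave. In this case let $s_0:=0$, and let $s_k>s_{k-1}$ be the first point such that the largest vertical distance between $R$ and its chord over $[s_{k-1},s_k]$ equals $1$. Define
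\begin{equation}\label{chords}
 u_k:=\frac{R(s_k)-R(s_{k-1})}{s_k-s_{k-1}},\qquad a_k:=r(s_k)\eup^{u_ks_k},\qquad
 \Sigma_\phi(t):=\sum_{k=1}^\infty a_k\eup^{-t\phi(u_k)}.
\end{equation}
The numbers $a_k$ and $u_k$ depend only on $r$.

Our main result holds without any assumption on $\phi$.

\begin{thm}\label{main}
\begin{enumerate}
\item[\upshape a)]
Let $r$ be any rate function. Then \eqref{rate1} implies \eqref{rate2} with $r_\phi=\rho_\phi$. Conversely, there is a Markov process, depending only on $r$, which satisfies \eqref{rate1} with $f\equiv1$ and has a state $0$ such that
\[
 \|P^t_\phi(0,\cdot)-\pi\|_{\TV}\ge\max\left\{\frac{\rho_\phi(t)}{\eup\log(\eup/\rho_\phi(t))},\ \Big(1-\frac1\lambda\Big)^{\lambda}\rho_\phi(\lambda t)\right\}
\]
for all $\phi$, $t\ge0$ and $\lambda>1$.

\item[\upshape b)]
Let $r$ be sub-geometric and log-convex. Then \eqref{rate1} implies \eqref{rate2} with $r_\phi=\Sigma_\phi$, and this rate is optimal. In fact, there is an irreducible reversible $Q$-process on $\Z_+$, depending only on $r$, which satisfies \eqref{rate1} with $f\equiv1$ and
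\[
 \|P^t_\phi(0,\cdot)-\pi\|_{\TV}\ge\tfrac1{12}\Sigma_\phi(t)\quad\text{for all $\phi$ and $t\ge0$}.
\]

\item[\upshape c)]
There are a sub-geometric rate $r$, a subordinator $S$, times $t_n\to\infty$, and subordinators $S^{(n)}$ with Bernstein functions $\phi_n$, such that $\sup_{u\ge0}t_n|\phi(u)-\phi_n(u)|\to0$ and, for large $n$,
\[
 \min\big\{\rho_\phi(t_n),\,\EE\,r(S^{(n)}_{t_n})\big\}\ge\tfrac1{200}\Psi\big(\EE\,r(S_{t_n})\big).
\]
\end{enumerate}
\end{thm}

By a), $\rho_\phi$ is optimal whenever $\rho_\phi(t)=O(\rho_\phi(2t))$. For rates which are not log-convex a logarithmic gap may remain, and c) shows that it really occurs. Moreover, the Laplace transforms of $S_{t_n}$ and $S^{(n)}_{t_n}$ in c) have a ratio which tends to $1$ uniformly, yet the optimal rates differ by the full logarithmic factor. Hence no formula which is insensitive to bounded changes of $t\phi$ can extend b) to all sub-geometric rates.

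For the rates \eqref{typical} the optimal rate is a simple integral, and we can decide exactly when the bounds of \cite{DSS} hold. We omit $\delta=1$, where $\EE\,r(S_t)=\eup^{-t\phi(\theta)}$. We write $g\asymp h$ if $g/h$ is bounded above and below by positive constants.

\begin{thm}\label{three}
For each rate in \eqref{typical} and every $\phi$, an optimal rate is
\begin{equation}\label{integral}
 r_\phi(t)=\int_0^1\eup^{-t\phi(u)}m(u)\,\dup u,
\end{equation}
with the following function $m$.
\begin{enumerate}
\item[\upshape a)]
If $r(t)=\eup^{-\theta t^\delta}$ with $\delta<1$, then $m(u)=u^{-1-q/2}\exp(-\kappa u^{-q})$, where $q:=\delta/(1-\delta)$ and $\kappa:=(1-\delta)\theta(\theta\delta)^q$. With $\Lambda(t):=\inf_{u>0}\{t\phi(u)+\kappa u^{-q}\}$ and constants depending only on $\theta,\delta$,
\begin{equation}\label{Lambda}
 c_1\eup^{-\Lambda(t)}\le r_\phi(t)\le c_2\sqrt{1+\Lambda(t)}\,\eup^{-\Lambda(t)},\quad t\ge0.
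\end{equation}
For $\alpha\in(0,1]$, the bound $r_\phi(t)\le\exp[-Ct^{\delta/(\alpha(1-\delta)+\delta)}]$ holds for some $C>0$ and all large $t$ if and only if $\liminf_{u\downarrow0}u^{-\alpha}\phi(u)>0$.

\item[\upshape b)]
If $r(t)=(1+t)^{-\beta}$, then $m(u)=u^{\beta-1}$. We have $r_\phi(t)=O([\phi^{-1}(1/t)]^\beta)$ as $t\to\infty$ if and only if \eqref{scaling} holds, and then both sides have the same order.

\item[\upshape c)]
If $r(t)=[1+\log(1+t)]^{-\gamma}$, then $m(u)=u^{-1}[1+\log(1/u)]^{-1-\gamma}$. We always have $r_\phi(t)=O(\log^{-\gamma}t)$ as $t\to\infty$. This is the exact order if and only if $\phi(u)\le u^\varepsilon$ for some $\varepsilon>0$ and all small $u$.
\end{enumerate}
\end{thm}

\begin{rem}
a) The rates produced by the Foster--Lyapunov criterion of \cite{DFG} have the form $(\psi\circ H^{-1})^{-\eta}$, where $\eta>0$, $H(v)=\int_1^v\dup x/\psi(x)$, and $\psi$ is non-decreasing and concave with $\psi'(\infty)=0$. Their logarithmic derivative $-\eta\,\psi'\circ H^{-1}$ is non-decreasing. Thus Theorem~\ref{main}\,b) covers all of them which tend to $0$, up to a constant factor.

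\smallskip\noindent
b) If $\phi$ is not linear, concavity gives $\sigma_t(z)=t\phi'(u)$ for $z=t(\phi(u)-u\phi'(u))$. For instance, $\phi(u)=u^\alpha$ with $\alpha<1$ leads to $\sigma_t(z)=\alpha t^{1/\alpha}((1-\alpha)/z)^{(1-\alpha)/\alpha}$.
\end{rem}

The paper is organized as follows. Section~\ref{sec2} contains two-sided tail and moment estimates for arbitrary subordinators. In Section~\ref{sec3} we construct the extremal processes and prove Theorems~\ref{main} and~\ref{three}. Examples are given in Section~\ref{sec4}, and three elementary Laplace integrals are estimated in the appendix.

\section{Moment estimates for subordinators}\label{sec2}

The results of this section do not involve the process $X$. Denote by
\[
 I_t(s):=\sup_{u\ge0}\{t\phi(u)-us\}\in[0,\infty],\quad s,t\ge0,
\]
the exponent in Chernoff's bound for the lower tail of $S_t$.

\begin{thm}\label{moments}
Let $S$ be a subordinator with Bernstein function \eqref{bern}, and let $t\ge0$.
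\begin{enumerate}
\item[\upshape a)] For all $s\ge0$,
\begin{equation}\label{reverse}
 \Prob(S_t\le s)\le\eup^{-I_t(s)}\le\Psi\big(\Prob(S_t\le s)\big).
\end{equation}
\item[\upshape b)] For every rate function $r$ and $\lambda>1$,
\[
 \EE\,r(S_t)\le\rho_\phi(t)\le\Psi\big(\EE\,r(S_t)\big)
 \quad\text{and}\quad
 \Big(1-\frac1\lambda\Big)^\lambda\rho_\phi(\lambda t)\le\EE\,r(S_t).
\]
\item[\upshape c)] If $r$ is sub-geometric and log-convex, then $\EE\,r(S_t)\le\Sigma_\phi(t)\le6\,\EE\,r(S_t)$.
\end{enumerate}
\end{thm}

\begin{rem}
The value $\Psi(p)$ in \eqref{reverse} cannot be lowered for any $p\in(0,\eup^{-1}]$. Indeed, for the standard Poisson process, $t\ge1$ and $s\uparrow1$, we have $\Prob(S_t\le s)=\eup^{-t}$ and $\eup^{-I_t(s)}\to\eup t\eup^{-t}=\Psi(\eup^{-t})$.

The closest earlier result is due to Jain and Pruitt \cite{JP}, see also \cite{CK}. For arbitrary subordinators they proved a lower bound which matches $\eup^{-I_t(s)}$ on the logarithmic scale, and under extra conditions on $\nu$ they found the precise asymptotics. The last inequality in b), with other constants, is implicit in their work. The sharp inequality \eqref{reverse} seems to be new.
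\end{rem}

We prepare the proof with two lemmas. The first is a compound Poisson counterpart of inequalities of Ling \cite{Ling} and of Han and Nie \cite[Theorem 1.2]{HN}, which arose in the solution of Samuels' conjecture. The idea of bounding a lower tail through the conditional mean is theirs. They consider finite sums and levels above the mean. We need levels below the mean, and we give a direct proof by a maximum principle.

\begin{lem}\label{condmean}
Let $Y$ be a compound Poisson random variable whose L\'evy measure $\mu$ is a finite measure on $(0,\infty)$ with $\int y\,\mu(\dup y)<\infty$. Then, for all $s\ge0$,
\[
 \EE[s-Y\mid Y\le s]\,\log\frac1{\Prob(Y\le s)}\le\EE Y-\EE[Y\mid Y\le s].
\]
\end{lem}

\begin{proof}
Let $(Y_\tau)_{\tau\ge0}$ be the compound Poisson process with $Y_1=Y$, and put $|\mu|:=\mu(0,\infty)$. For $x\in\R$ set
\begin{gather*}
 F_\tau(x):=\Prob(Y_\tau\le x),\qquad D_\tau(x):=\EE(x-Y_\tau)^+=\int_{-\infty}^xF_\tau(v)\,\dup v,\\
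 B_\tau(x):=\int y\,\big(F_\tau(x)-F_\tau(x-y)\big)\,\mu(\dup y).
\end{gather*}
Each of these functions has the form $\EE\,g(x-Y_\tau)$, where $g$ is locally bounded and vanishes on $(-\infty,0)$. Hence each solves $\partial_\tau h=Lh$, where
\[
 Lh(x):=\int\big(h(x-y)-h(x)\big)\,\mu(\dup y).
\]
For $x\ge0$ we have $F_\tau(x)\ge\eup^{-|\mu|\tau}$, so we may define
\[
 G_\tau(x):=\tau B_\tau(x)+D_\tau(x)\log F_\tau(x)\quad(x\ge0),\qquad G_\tau(x):=0\quad(x<0).
\]
The identity $\EE[Yg(Y)]=\int y\,\EE\,g(Y+y)\,\mu(\dup y)$, valid for bounded $g$, shows that $B_1(s)=\EE[\EE Y-Y;\,Y\le s]$. Thus the assertion is equivalent to $G_1(s)\ge0$.

Fix $\tau$ and $x\ge0$. Write $F,D$ for the values at $x$, and $F_y,D_y$ for the values at $x-y$. A direct calculation gives
\[
 (\partial_\tau-L)G_\tau(x)=\int\left[y(F-F_y)+D_y\log\frac F{F_y}-D\Big(1-\frac{F_y}F\Big)\right]\mu(\dup y),
\]
where the middle term is $0$ if $y>x$. Since $\log(F/F_y)\ge1-F_y/F\ge0$, the integrand is at least
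\[
 \Big(1-\frac{F_y}F\Big)\big(yF-(D-D_y)\big).
\]
This is non-negative because $D-D_y=\int_{x-y}^xF_\tau(v)\,\dup v\le yF$. Therefore $\partial_\tau G\ge LG$. As $G_0=0$, we obtain
\[
 G_\tau(x)\ge\int_0^\tau\eup^{-|\mu|(\tau-v)}\int G_v(x-y)\,\mu(\dup y)\,\dup v,\quad x\in\R.
\]
On $[0,1]\times(-\infty,s]$ we have $G\ge-K$ for some constant $K\ge0$. By induction, $G_\tau(x)\ge-K(|\mu|\tau)^n/n!$ on this set for every $n$. Letting $n\to\infty$ finishes the proof.
\end{proof}

The second lemma is a version, for Laplace transforms, of the approximation of log-convex functions by power series due to Erd\H{o}s and K\"ov\'ari \cite{EK} and to Abakumov and Doubtsov \cite{AD}. The use of a sequence of well-separated lines comes from these papers.

\begin{lem}\label{expsum}
If $r$ is a sub-geometric and log-convex rate function, then the sequences in \eqref{chords} are well defined, $u_k$ decreases strictly to $0$, and
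\[
 r(s)\le\sum_{k=1}^\infty a_k\eup^{-u_ks}\le6\,r(s),\quad s\ge0.
\]
\end{lem}

\begin{proof}
The function $R$ is continuous, concave and non-decreasing, with $R(s)\to\infty$ and $R(s)/s\to0$. The largest distance between $R$ and its chord over $[s_{k-1},v]$ is continuous in $v$ and vanishes at $v=s_{k-1}$. It tends to infinity with $v$, since the slope of the chord tends to $0$. So $s_k$ exists. Moreover $R(s_k)-R(s_{k-1})\ge1$, whence $u_k>0$, $s_k\to\infty$ and $u_k\le R(s_k)/s_k\to0$.

Let $\ell_k(s):=u_ks-\log a_k$ be the line through the $k$th chord. Then $R-1\le\ell_k\le R$ on $[s_{k-1},s_k]$, and $\ell_k\ge R$ outside $(s_{k-1},s_k)$. Choose $x_k\in(s_{k-1},s_k)$ with $\ell_k(x_k)=R(x_k)-1$. The affine function $\ell_{k+1}-\ell_k$ is at least $1$ at $x_k$ and at most $-1$ at $x_{k+1}$. Hence $u_{k+1}<u_k$ and
\[
 \ell_{k+1}\ge\ell_k+1\ \text{ on }[0,x_k],\qquad \ell_k\ge\ell_{k+1}+1\ \text{ on }[x_{k+1},\infty).
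\]
For $s\in[s_{j-1},s_j]$ it follows that $\ell_j(s)\le R(s)$ and $\ell_k(s)\ge R(s)+|k-j|-1$ for all $k$. Thus
\[
 r(s)\le\sum_{k=1}^\infty\eup^{-\ell_k(s)}\le\eup\Big(1+\frac2{\eup-1}\Big)r(s)\le6\,r(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moments}]
a) The first inequality is Markov's inequality for $\eup^{-uS_t}$. We prove the second in two steps.

\medskip\noindent a1)
Assume that $b=0$ and that $\nu$ is finite, so that $p:=\Prob(S_t\le s)>0$. There is nothing to prove unless $p<\eup^{-1}$. For $u\ge0$ let $\Prob_u:=\eup^{t\phi(u)-uS_t}\,\Prob$. Under $\Prob_u$, the variable $S_t$ is compound Poisson with L\'evy measure $t\eup^{-uy}\nu(\dup y)$. For $u>0$ it has the finite mean $t\phi'(u)$. The function
\[
 M(u):=-\log\Prob_u(S_t\le s)=-t\phi(u)-\log\EE\big[\eup^{-uS_t};\,S_t\le s\big]
\]
is continuous on $[0,\infty)$ and smooth on $(0,\infty)$. We have $M(0)=\log(1/p)>1$ and
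\[
 M(u)\le-\log\Prob_u(S_t=0)=t\int\eup^{-uy}\,\nu(\dup y)\to0\quad\text{as }u\to\infty.
\]
Let $u_0$ be the first point with $M(u_0)=1$, and put $d(u):=\EE_u[s-S_t\mid S_t\le s]$. Differentiation gives
\[
 -M'(u)=t\phi'(u)-\EE_u[S_t\mid S_t\le s]=t\phi'(u)-s+d(u).
\]
Lemma~\ref{condmean}, applied under $\Prob_u$, says that $d(u)M(u)\le-M'(u)$. Consequently,
\[
 t\phi'(u)-s=-M'(u)-d(u)\ge-M'(u)+\frac{M'(u)}{M(u)},\quad0<u\le u_0.
\]
Integrating over $(0,u_0)$, we find
\[
 I_t(s)\ge t\phi(u_0)-u_0s\ge M(0)-1-\log M(0),
\]
which is $\eup^{-I_t(s)}\le\eup p\log(1/p)$.

\medskip\noindent a2)
Now let $\phi$ be arbitrary. If $s<bt$, then $I_t(s)=\infty$. Otherwise, let $Y_n$ be the sum of the jumps larger than $1/n$ up to time $t$. Since $\EE\,\eup^{-uS_t}\le\eup^{-ubt}\,\EE\,\eup^{-uY_n}$, step a1) yields
\[
 \eup^{-I_t(s)}\le\inf_{u\ge0}\eup^{u(s-bt)}\,\EE\,\eup^{-uY_n}\le\Psi\big(\Prob(Y_n\le s-bt)\big).
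\]
As $Y_n\uparrow S_t-bt$, the events $\{Y_n\le s-bt\}$ decrease to $\{S_t\le s\}$. The claim follows from the continuity of $\Psi$.

\medskip\noindent b)
Let $\xi$ be a standard exponential random variable and $Z_t:=\sigma_t(\xi)$. Since $\sigma_t(z)\le s$ if and only if $I_t(s)\le z$, we have
\begin{equation}\label{Z}
 \Prob(Z_t\le s)=\eup^{-I_t(s)},\qquad\rho_\phi(t)=\EE\,r(Z_t).
\end{equation}
The measure $-\dup r$ on $(0,\infty)$ has mass at most $1$, and
\begin{equation}\label{layer}
 \EE\,r(W)=\int_{(0,\infty)}\Prob(W<s)\,(-\dup r(s))
\end{equation}
for every random variable $W\ge0$. Taking left limits in \eqref{reverse} gives
\[
 \Prob(S_t<s)\le\Prob(Z_t<s)\le\Psi\big(\Prob(S_t<s)\big).
\]
The first two inequalities in b) now follow from \eqref{layer} and Jensen's inequality, because $\Psi$ is concave and $\Psi(0)=0$.

For the last one, note that
\[
 \Psi(p)\le(1-1/\lambda)^{-1}p^{1/\lambda},\quad 0\le p\le1.
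\]
For $p\le\eup^{-1}$ this is $x\eup^{-ax}\le1/(\eup a)$ with $x=\log(1/p)$ and $a=1-1/\lambda$. For larger $p$ it follows by monotonicity. Since $I_{\lambda t}(s)\ge I_{\lambda t}(\lambda s)=\lambda I_t(s)$, we get from \eqref{reverse}
\[
 \Prob(Z_{\lambda t}\le s)\le\eup^{-\lambda I_t(s)}\le(1-1/\lambda)^{-\lambda}\,\Prob(S_t\le s).
\]
It remains to take left limits and to use \eqref{layer} again.

\medskip\noindent c)
Put $s=S_t$ in Lemma~\ref{expsum} and take expectations.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{three}}\label{sec3}

The first half of the next lemma is \cite[Lemma 3.1]{DSS}. The second half shows that it loses nothing.

\begin{lem}\label{general}
Let $r$ be a rate function. Then \eqref{rate1} implies \eqref{rate2} with $r_\phi(t)=\EE\,r(S_t)$. Moreover, there is a Markov process satisfying \eqref{rate1} with $f\equiv1$ such that $\|P^t_\phi(0,\cdot)-\pi\|_{\TV}\ge2\,\EE\,r(S_t)$ for all $\phi$ and $t\ge0$.
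\end{lem}

\begin{proof}
For the first assertion, integrate \eqref{rate1} against the law of $S_t$. For the second, let $E=\{-1\}\cup[0,\infty)$ and let $-1$ be absorbing. From $x\ge0$ the process moves to the right at unit speed until it jumps to $-1$, according to
\[
 P^t(x,\cdot)=\frac{r(x+t)}{r(x)}\,\delta_{x+t}+\Big(1-\frac{r(x+t)}{r(x)}\Big)\delta_{-1}.
\]
With $\pi=\delta_{-1}$ we have $\|P^t(x,\cdot)-\pi\|_{\TV}=2r(x+t)/r(x)\le2r(t)/r(x)$, while $\|P^t_\phi(0,\cdot)-\pi\|_{\TV}=2\,\EE\,r(S_t)/r(0)$.
\end{proof}

For log-convex rates the extremal process can be chosen irreducible and reversible. We use a hierarchical chain of the type studied in \cite{BGPW}.

\begin{lem}\label{Qprocess}
Let $r$ be sub-geometric and log-convex. There is an irreducible reversible $Q$-process on $\Z_+$ with bounded jump rates which satisfies \eqref{rate1} with $f\equiv1$, and for which $\|P^t_\phi(0,\cdot)-\pi\|_{\TV}\ge\Sigma_\phi(t)/12$ for all $\phi$ and $t\ge0$.
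\end{lem}

\begin{proof}
By Lemma~\ref{expsum}, $A:=\sum_ka_k\le6$. Put $\pi_0:=1/2$ and $\pi_k:=a_k/(2A)$ for $k\ge1$. For $k\ge0$ define a Markov kernel by
\[
 \Pi_k(i,\cdot):=\pi(\,\cdot\mid\{0,\dots,k\})\ \text{ if }i\le k,\qquad\Pi_k(i,\cdot):=\delta_i\ \text{ if }i>k.
\]
These kernels are reversible with respect to $\pi$, $\Pi_0$ is the identity, and $\Pi_j\Pi_k=\Pi_{j\vee k}$. The matrix
\[
 Q:=\sum_{k=1}^\infty(u_k-u_{k+1})(\Pi_k-\Pi_0)
\]
is a bounded reversible $Q$-matrix with positive off-diagonal entries. Its process makes a $\Pi_k$-step whenever the $k$th of a family of independent Poisson clocks, with rates $u_k-u_{k+1}$, rings. Let $K_t$ be the largest index of a clock which has rung by time $t$, with $K_t=0$ if there is none. Then $P^t=\EE\,\Pi_{K_t}$, and $\Prob(K_t<k)=\eup^{-u_kt}$ for $k\ge1$.

Write $\bar\pi(k):=\sum_{j>k}\pi_j$ and
\[
 g(t):=\EE\,\bar\pi(K_t)=\sum_{k=1}^\infty\pi_k\eup^{-u_kt}\le\frac3A\,r(t).
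\]
Since $\|\Pi_k(i,\cdot)-\pi\|_{\TV}=2\bar\pi(k)$ for $i\le k$, we obtain
\[
 \|P^t(i,\cdot)-\pi\|_{\TV}\le2g(t)+2\,\Prob(K_t<i)\le2(1+\pi_i^{-1})g(t).
\]
This proves \eqref{rate1}. On the other hand, $\Pi_k(0,\{0\})=\pi_0/(1-\bar\pi(k))\ge\pi_0+\bar\pi(k)/2$, so $P^s(0,\{0\})-\pi_0\ge g(s)/2$ for all $s$. Therefore
\[
 \|P^t_\phi(0,\cdot)-\pi\|_{\TV}\ge2\big(P^t_\phi(0,\{0\})-\pi_0\big)\ge\EE\,g(S_t)=\frac{\Sigma_\phi(t)}{2A}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
a) Put $p:=\EE\,r(S_t)$ and $\rho:=\rho_\phi(t)$. By Lemma~\ref{general} and Theorem~\ref{moments}\,b), it only remains to check that $2p\ge\rho/(\eup\log(\eup/\rho))$. This is clear if $p\ge\eup^{-1}$. Otherwise let $w:=\log(1/p)$. From $\rho\le\eup pw$ we get $\log(\eup/\rho)\ge w-\log w\ge w/2$, and so $p\ge\rho/(\eup w)\ge\rho/(2\eup\log(\eup/\rho))$.

\medskip\noindent b)
Combine Lemma~\ref{general}, Theorem~\ref{moments}\,c) and Lemma~\ref{Qprocess}.

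\medskip\noindent c)
We proceed in three steps.

\medskip\noindent c1)
For $n\ge1$ put
\[
 M_n:=2^n,\qquad\eta_n:=M_n^{-2/3},\qquad w_n:=2^{-n^2},\qquad t_n:=M_n/w_n.
\]
Then $t_n\sum_{k>n}w_k\le1$ and $t_nw_{n-1}=M_n^3/2$. Choose $0<y_1<y_2<\dots$ increasing so fast that, with $z_n:=(1-\eta_n)y_n$,
\[
 z_n\ge4z_{n-1}\quad\text{and}\quad t_n\sum_{k<n}w_ky_k\le\tfrac12\eta_ny_n,\qquad n\ge2.
\]
Let $S$ be the compound Poisson process with L\'evy measure $\sum_nw_n\delta_{y_n}$. Define $r:=\eup^{-R}$, where $R:=M_1$ on $[0,z_1]$ and
\[
 R(s):=M_ns/z_n\ \text{ on }[z_n,2z_n],\qquad R(s):=M_{n+1}\ \text{ on }[2z_n,z_{n+1}].
\]
Then $R$ is continuous, $R(s)\uparrow\infty$ and $R(s)/s\downarrow0$. So $r$ is a sub-geometric rate.

\medskip\noindent c2)
Let $n$ be large and write $M=M_n$, $\eta=\eta_n$. The numbers $N$ and $N'$ of jumps of sizes $y_n$ and $y_{n-1}$ up to time $t_n$ are Poisson variables with means $M$ and $M^3/2$. We have
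\[
 R(S_{t_n})\ge
 \begin{cases}
  M&\text{if }N'\ge2,\\
  M/(1-\eta)\ge M+M^{1/3}&\text{if }N=1,\\
  2M&\text{if }N\ge2.
 \end{cases}
\]
Hence
\[
 \EE\,r(S_{t_n})\le\Prob(N'\le1)+\eup^{-M}\eup^{-M}+M\eup^{-M}\eup^{-M-M^{1/3}}+\eup^{-2M}\le3\eup^{-2M},
\]
and therefore
\begin{equation}\label{small}
 \Psi\big(\EE\,r(S_{t_n})\big)\le6\eup M\eup^{-2M}.
\end{equation}

\medskip\noindent c3)
For large $n$, define $S^{(n)}$ by replacing the atom $w_n\delta_{y_n}$ with $\frac12w_n(\delta_{(1-2\eta)y_n}+\delta_{(1+2\eta)y_n})$. With $v=uy_n$ and $\eta\le1/4$,
\[
 0\le t_n\big(\phi(u)-\phi_n(u)\big)=M\eup^{-v}\big(\cosh(2\eta v)-1\big)\le2M\eta^2v^2\eup^{-v/2}\le5M^{-1/3}=:\varepsilon_n.
\]
Consider the following independent events concerning $S^{(n)}$ up to time $t_n$.
\begin{itemize}
\item The atoms with index $k>n$ produce no jump. This has probability at least $\eup^{-1}$.
\item The two new atoms produce exactly one jump, and its size is $(1-2\eta)y_n$. This has probability $\frac12M\eup^{-M}$.
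\item The jumps from the atoms with index $k<n$ add up to at most $\eta y_n$. By Markov's inequality this has probability at least $1/2$.
\end{itemize}
If all three occur, then $S^{(n)}_{t_n}\le z_n$. Thus
\[
 \EE\,r(S^{(n)}_{t_n})\ge\frac{M\eup^{-2M}}{4\eup}.
\]
Replacing $\phi_n$ by $\phi$ increases $I_{t_n}$ by at most $\varepsilon_n$. So \eqref{Z}, \eqref{layer} and Theorem~\ref{moments}\,b) give
\[
 \rho_\phi(t_n)\ge\eup^{-\varepsilon_n}\rho_{\phi_n}(t_n)\ge\eup^{-\varepsilon_n}\,\EE\,r(S^{(n)}_{t_n}).
\]
Since $\varepsilon_n\to0$ and $24\eup^2<200$, the assertion follows from \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
By Lemma~\ref{laplace} and Tonelli's theorem, the function \eqref{integral} satisfies $r_\phi(t)\asymp\EE\,r(S_t)$, with constants independent of $t$ and $\phi$. It is therefore optimal by Lemma~\ref{general}.

\medskip\noindent a)
Since $\sup_{s\ge0}(\theta s^\delta-us)=\kappa u^{-q}$, we have $r(s)\ge\exp(-us-\kappa u^{-q})$ for all $u>0$. Thus $\EE\,r(S_t)\ge\eup^{-\Lambda(t)}$. The substitution $v=u^{-q/2}$ gives
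\[
 r_\phi(t)\le\frac2q\int_1^\infty\eup^{-\max\{\Lambda(t),\,\kappa v^2\}}\,\dup v\le c_2\sqrt{1+\Lambda(t)}\,\eup^{-\Lambda(t)},
\]
which proves \eqref{Lambda}.

Note that $\delta/(\alpha(1-\delta)+\delta)=q/(q+\alpha)$. By \eqref{Lambda}, the bound in question holds if and only if $\Lambda(t)\ge ct^{q/(q+\alpha)}$ for some $c>0$ and all large $t$. If $\liminf_{u\downarrow0}u^{-\alpha}\phi(u)>0$, then $\phi(u)\ge c'(u^\alpha\wedge1)$ for all $u$. The lower bound on $\Lambda$ follows by distinguishing $u\le t^{-1/(q+\alpha)}$ from $u>t^{-1/(q+\alpha)}$. Conversely, assume the lower bound and take $u=Kt^{-1/(q+\alpha)}$ with $\kappa K^{-q}=c/2$. Then $t\phi(u)\ge\frac c2t^{q/(q+\alpha)}$, that is, $\phi(u)\ge\frac c2K^{-\alpha}u^\alpha$ for all small $u$.

\medskip\noindent b)
This is a form of the de Haan--Stadtm\"uller Tauberian theorem \cite[Section 2.10]{BGT}, and the argument is short. Let $U(v):=\phi^{-1}(v\wedge\phi(1))$ and let $\xi$ be standard exponential. Then
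\[
 \beta r_\phi(t)=\beta\int_0^1\Prob\big(\xi>t\phi(u)\big)u^{\beta-1}\,\dup u=\EE\,U(\xi/t)^\beta\ge\eup^{-2}U(2/t)^\beta.
\]
By iteration, \eqref{scaling} is equivalent to $\phi(Ku)\ge2\phi(u)$ for some $K>1$ and all small $u$. This means that $U(2v)\le KU(v)$ for small $v$, and hence, with a larger $K$, for all $v>0$. The last display shows that this condition is necessary, and it also gives the matching lower bound. It is sufficient because it implies $U(\xi/t)\le K(1+\xi)^{\log_2K}U(1/t)$.

\medskip\noindent c)
By concavity, $\phi(u)\ge\phi(1)u$ on $[0,1]$. So Lemma~\ref{laplace} gives $r_\phi(t)=O(r(\phi(1)t))=O(\log^{-\gamma}t)$. Put $W(v):=\int_0^vm(u)\,\dup u=\gamma^{-1}[1+\log(1/v)]^{-\gamma}$. For $0<v<1$,
\begin{equation}\label{W}
 \eup^{-t\phi(v)}W(v)\le r_\phi(t)\le W(v)+\eup^{-t\phi(v)}W(1).
\end{equation}
If $\phi(u)\le u^\varepsilon$ for small $u$, the choice $v=t^{-1/\varepsilon}$ gives $r_\phi(t)\ge c\log^{-\gamma}t$ for large $t$. Conversely, assume this lower bound. Take $v=t^{-K}$, with $K$ so large that $W(v)\le\frac c2\log^{-\gamma}t$. Then $t\phi(t^{-K})\le\gamma\log\log t+O(1)\le t^{1/2}$ for large $t$. Hence $\phi(v)\le v^{1/(2K)}$ for small $v$.
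\end{proof}

\section{Examples}\label{sec4}

We evaluate the optimal rates of Theorem~\ref{three} in two situations. All relations refer to $t\to\infty$.

\subsection{Bernstein functions of power type}

Suppose that $\phi(u)\sim cu^\alpha$ as $u\downarrow0$, with $c>0$ and $\alpha\in(0,1]$. The case $\alpha=1$ contains every subordinator with finite mean, such as the Poisson and gamma processes. For these the condition on $\nu$ in \cite{DSS} fails.

Values of $u$ bounded away from $0$ contribute at least a multiple of $t$ to the infimum defining $\Lambda(t)$. Thus $\Lambda(t)\sim\inf_{u>0}\{ctu^\alpha+\kappa u^{-q}\}$. The optimal rates corresponding to \eqref{typical}, with $\delta<1$, are therefore
\[
 \exp\big[-(K+o(1))\,t^{q/(q+\alpha)}\big],\qquad t^{-\beta/\alpha},\qquad\log^{-\gamma}t,
\]
where
\[
 K=\Big(1+\frac\alpha q\Big)c^{q/(q+\alpha)}\Big(\frac{\kappa q}\alpha\Big)^{\alpha/(q+\alpha)}.
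\]
This identifies the best constant in the exponent in \cite[Theorem 1.1\,a)]{DSS}.

\subsection{A slowly varying Bernstein function}

The function $\phi(u)=1/\log(1+1/u)$ is a complete Bernstein function, see \cite[Chapter 7]{SSV}, and it violates \eqref{scaling}. Substitute $x=\log(1+1/u)$. In the algebraic case, Laplace's method gives
\[
 r_\phi(t)\asymp\int_{\log2}^\infty\eup^{-t/x-\beta x}\,\dup x\asymp t^{1/4}\eup^{-2\sqrt{\beta t}},
\]
whereas $[\phi^{-1}(1/t)]^\beta\sim\eup^{-\beta t}$. In the logarithmic case,
\[
 r_\phi(t)\asymp\int_{\log2}^\infty\eup^{-t/x}x^{-1-\gamma}\,\dup x\asymp t^{-\gamma}.
\]
In the sub-exponential case, $\Lambda(t)=\inf_{x>0}\{t/x+\kappa(\eup^x-1)^q\}\sim qt/\log t$, so that $r_\phi(t)=\exp[-(q+o(1))\,t/\log t]$.

\appendix
\section{Three Laplace integrals}

\begin{lem}\label{laplace}
In each of the three cases of Theorem~\ref{three},
\[
 \int_0^1\eup^{-us}m(u)\,\dup u\asymp r(s),\quad s\ge0.
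\]
\end{lem}

\begin{proof}
Both sides are positive and continuous, so it is enough to let $s\to\infty$.

\smallskip\noindent a)
Put $u=u_sv$ with $u_s:=\theta\delta s^{\delta-1}$. The integral becomes
\[
 u_s^{-q/2}\int_0^{1/u_s}\eup^{-\theta s^\delta h(v)}v^{-1-q/2}\,\dup v,\qquad h(v):=\delta v+(1-\delta)v^{-q}.
\]
The convex function $h$ has its unique minimum $h(1)=1$, and $h''(1)>0$. By Laplace's method the last integral is of order $s^{-\delta/2}\eup^{-\theta s^\delta}$, while $u_s^{-q/2}$ is a constant multiple of $s^{\delta/2}$.

\smallskip\noindent b)
The integral equals $s^{-\beta}\int_0^s\eup^{-v}v^{\beta-1}\,\dup v\sim\Gamma(\beta)s^{-\beta}$.

\smallskip\noindent c)
With $W$ as in \eqref{W}, the integral lies between $\eup^{-1}W(1/s)$ and $W(s^{-1/2})+\eup^{-\sqrt s}W(1)$. Both are of order $\log^{-\gamma}s$.
\end{proof}

\end{document}
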